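\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{caption,subcaption}
\usepackage[T1]{fontenc}
\usepackage[bottom=1.5in]{geometry}
\usepackage{hyperref}

\tikzset{vtx/.style={circle, fill=black, inner sep=1.5pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\claim}[2]{\bigskip\noindent\textbf{Claim #1.} #2\par\bigskip}

\title{\bf Critical subgraphs through a path of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-critical if its chromatic number is $k$ and all of its proper subgraphs are $(k-1)$-colourable. For $k\geq 4$, every edge of a $k$-critical graph lies in a $(k-1)$-critical subgraph. A problem of Toft asks whether the same is true for every path with two edges. This is known to hold for $k=4$. We prove that it fails for every $k\geq 5$. In fact, for every $d\geq 2$ we construct a $k$-critical graph in which a vertex of degree $d+k-2$ is incident with $d$ edges, no two of which lie in a common $(k-1)$-critical subgraph. This degree is the smallest possible, and for $k\geq 6$ the girth can be made arbitrarily large. In the proof, we assign to these edges sets that form an antichain by criticality, but that are nested by construction.
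\end{abstract}

\section{Introduction}

All graphs considered here are finite and have no loops or parallel edges. An \textit{$r$-colouring} of a set of vertices is a map from this set to $\{1,\ldots,r\}$. It is \textit{proper} on a graph if the two ends of each edge get different colours, and a graph with a proper $r$-colouring is \textit{$r$-colourable}. The least such $r$ is the \textit{chromatic number} $\chi(G)$. A graph $G$ is \textit{$k$-critical} if $\chi(G)=k$ and every proper subgraph of $G$ is $(k-1)$-colourable. Subgraphs need not be induced. For instance, the $3$-critical graphs are the odd cycles.

Every $k$-critical graph contains $j$-critical subgraphs for all $j<k$, and one would like to know how these are spread over the graph.

\begin{question}
\label{ques:general}
Let $k>j\geq 3$ be integers and let $G$ be a $k$-critical graph. Which sets of edges of $G$ are contained in a $j$-critical subgraph of $G$?
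\end{question}

The case $j=k-1$ was studied by Toft~\cite{T74} in 1974. The basic fact is that for any two edges $e$ and $f$, some $(k-1)$-critical subgraph contains $e$ and avoids $f$. Arguments of this kind underlie the lower bounds of Stiebitz~\cite{S87}, Abbott and Zhou~\cite{AZ95} and Ma and Yang~\cite{MY19} on the number of $(k-1)$-critical subgraphs. It is harder to find a critical subgraph that contains both $e$ and $f$. For disjoint edges this is already impossible in $K_4$. For adjacent edges it is the following problem of Toft, which is recorded in the book of Jensen and Toft~\cite[Problem~5.7]{JT95}.

\begin{question}
\label{ques:Toft}
Let $k\geq 4$ be an integer, let $G$ be a $k$-critical graph and let $P$ be a path with two edges in $G$. Does $G$ have a $(k-1)$-critical subgraph that contains $P$?
\end{question}

For $k=4$ the question asks for an odd cycle through $P$, and such a cycle always exists. To our knowledge this is due to Wessel (see~\cite{JT95}), and the question has remained open for every $k\geq 5$.

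Our main result (Section~\ref{sec:main}) is that the answer to Question~\ref{ques:Toft} is negative for every $k\geq 5$. The middle vertex of $P$ can have degree $k$, whereas the answer is positive if it has degree $k-1$. More generally, we obtain any number of edges at one vertex such that no two of them lie in a common $(k-1)$-critical subgraph, nor in a common $j$-critical subgraph with $5\leq j<k$. In Section~\ref{sec:girth} we show that for $k\geq 6$ there are such examples of arbitrarily large girth. Section~\ref{sec:odd} contains a short proof of the positive statement for odd cycles, for which we claim no novelty. Thus Question~\ref{ques:Toft} has a positive answer if and only if $k=4$.

The idea of the proof comes from the work of Jooken~\cite{J26} on vertex-critical $(P_5,\text{chair})$-free and $(P_5,\text{cricket})$-free graphs. There, a small subgraph is fixed and a set is attached to each of several pairwise nonadjacent parts of the remaining graph. Criticality makes these sets an antichain (by a lemma from~\cite{CGHS21}), while the structure of the graph makes them nested along a few linear orders. This bounds the number of parts. We use the same conflict with a single linear order, so that the bound becomes $1$. Our sets record colourings of a fixed clique instead of neighbours, and the nesting comes from a recolouring argument instead of a forbidden induced subgraph. Using a clique as a palette and passing a forced colour along a sequence of gadgets is a standard device; see Chen and Ning~\cite{CN26} for a recent example. The additional difficulty here is that we must control every subgraph of the gadgets when fewer colours are available.

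For paths with two edges, the only case of Question~\ref{ques:general} in which we do not know whether a $j$-critical subgraph always exists is $j=4$ with $k\geq 6$. We also do not know whether there are examples of large girth for $k=5$.

\section{Scattered edges in critical graphs}
\label{sec:main}

We call a set of edges of a graph $G$ \textit{$j$-scattered} if every $j$-critical subgraph of $G$ contains at most one of them. Two disjoint sets of vertices are \textit{complete} to each other if all edges between them are present. We use the standard facts that a minimal subgraph that is not $(j-1)$-colourable is $j$-critical, and that for $j\geq 3$ a $j$-critical graph is $2$-connected and has minimum degree at least $j-1$.

We begin with the fact mentioned in the introduction, together with its short proof.

\begin{lemma}[\cite{T74}]
\label{lem:Toft}
Let $k\geq 4$ and let $e$ and $f$ be distinct edges of a $k$-critical graph $G$. Then some $(k-1)$-critical subgraph of $G$ contains $e$ but not $f$.
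\end{lemma}
\begin{proof}
In a proper $(k-1)$-colouring of $G-e$, the ends of $e$ have the same colour, and some end of $f$ has a different colour. Let $X$ be the colour class of this end of $f$. Then $G-X$ is not $(k-2)$-colourable, but $G-X-e$ is. Any $(k-1)$-critical subgraph of $G-X$ is as required.
\end{proof}

This limits the number of scattered edges at one vertex.

\begin{lemma}
\label{lem:degree}
Let $k\geq 4$ and $d\geq 1$. If a vertex $z$ of a $k$-critical graph is incident with all edges of a $(k-1)$-scattered set $F$ of size $d$, then $z$ has degree at least $d+k-2$.
\end{lemma}
\begin{proof}
Let $e\in F$. Every $(k-1)$-critical subgraph containing $e$ has at least $k-3\geq 1$ edges at $z$ that are not in $F$. Such a subgraph exists by Lemma~\ref{lem:Toft}, so there is an edge $f\notin F$ at $z$. Applying Lemma~\ref{lem:Toft} to $e$ and $f$ gives $k-3$ edges at $z$ outside $F\cup\{f\}$.
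\end{proof}

For the rest of this section, let $k\geq 5$ and put $q:=k-1$. We use three gadgets, shown in Fig.~\ref{fig:gadgets}. Each has three distinct \textit{terminals}, which are listed in its name. Its other vertices are \textit{inner} vertices. Whenever a gadget is added to a graph, its inner vertices are new.
\begin{itemize}
\item The \textit{switch} $S(c;x,y)$ consists of the edge $xy$ and a clique of $q-2$ inner vertices that is complete to $\{c,x,y\}$.
\item The \textit{link} $L(c;v,w)$ consists of two inner vertices $x,y$, a switch $S(c;x,y)$ and the edges $vx$ and $wy$. We call $vx$ and $wy$ its \textit{outer edges}.
\item The \textit{selector} $T(v;c,c')$ consists of two inner vertices $x,x'$, two switches $S(v;c,x)$ and $S(v;c',x')$, and a link $L(v;x,x')$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{subfigure}[b]{0.2\textwidth}
\centering
\begin{tikzpicture}[scale=0.8]
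\node[vtx,label=above:$c$] (c) at (0,2) {};
\node[vtx] (p) at (-0.4,0.8) {};
\node[vtx] (q) at (0.4,0.8) {};
\node[vtx,label=below:$x$] (x) at (-0.6,0) {};
\node[vtx,label=below:$y$] (y) at (0.6,0) {};
\draw (c)--(p)--(q)--(c) (x)--(p)--(y)--(q)--(x)--(y);
\end{tikzpicture}
\caption{switch}
\end{subfigure}
\hfill
\begin{subfigure}[b]{0.28\textwidth}
\centering
\begin{tikzpicture}[scale=0.8]
\node[vtx,label=above:$c$] (c) at (0,2) {};
\node[vtx] (p) at (-0.4,0.8) {};
\node[vtx] (q) at (0.4,0.8) {};
\node[vtx,label=below:$x$] (x) at (-0.6,0) {};
\node[vtx,label=below:$y$] (y) at (0.6,0) {};
\node[vtx,label=below:$v$] (v) at (-1.6,0) {};
\node[vtx,label=below:$w$] (w) at (1.6,0) {};
\draw (c)--(p)--(q)--(c) (x)--(p)--(y)--(q)--(x)--(y) (v)--(x) (y)--(w);
\end{tikzpicture}
\caption{link}
\end{subfigure}
\hfill
\begin{subfigure}[b]{0.42\textwidth}
\centering
\begin{tikzpicture}[scale=0.8]
\node[vtx,label=above:$v$] (v) at (0,2) {};
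\foreach \n/\s in {1/-2.2,2/0,3/2.2}{
  \node[vtx] (p\n) at (\s-0.4,0.8) {};
  \node[vtx] (q\n) at (\s+0.4,0.8) {};
  \node[vtx] (x\n) at (\s-0.6,0) {};
  \node[vtx] (y\n) at (\s+0.6,0) {};
  \draw (v)--(p\n)--(q\n)--(v) (x\n)--(p\n)--(y\n)--(q\n)--(x\n)--(y\n);
}
\draw (y1)--(x2) (y2)--(x3);
\node at (-2.8,-0.4) {$c$};
\node at (-1.6,-0.4) {$x$};
\node at (1.6,-0.35) {$x'$};
\node at (2.8,-0.35) {$c'$};
\end{tikzpicture}
\caption{selector}
\end{subfigure}
\caption{The three gadgets for $k=5$.}
\label{fig:gadgets}
\end{figure}

With $q$ colours, the gadgets behave as follows.

\begin{lemma}
\label{lem:qColours}
A $q$-colouring of the terminals extends to a proper $q$-colouring of
\begin{itemize}
\item $S(c;x,y)$ if and only if exactly one of $x,y$ has the colour of $c$;
\item $L(c;v,w)$ if and only if at most one of $v,w$ has the colour of $c$;
\item $T(v;c,c')$ if and only if at least one of $c,c'$ has the colour of $v$.
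\end{itemize}
\end{lemma}
\begin{proof}
For the switch, an extension exists exactly when $x$ and $y$ have different colours and the terminals use at most two colours. This is the stated condition.

For the link, if $v$ and $w$ both have the colour of $c$, then neither $x$ nor $y$ can have it, so there is no extension. Otherwise, suppose by symmetry that $v$ does not have the colour of $c$. Give $x$ the colour of $c$, give $y$ a colour used on neither $c$ nor $w$, and extend to the switch.

For the selector, the two switches can always be coloured. They force $x$ to have the colour of $v$ exactly when $c$ does not, and $x'$ to have the colour of $v$ exactly when $c'$ does not. The statement now follows from the one for the link.
\end{proof}

The next two lemmas describe arbitrary subgraphs of the gadgets with a different number of colours. We call an integer $r$ \textit{admissible} if $r\geq 4$, or if $r=3$ and $q=4$.

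\begin{lemma}
\label{lem:link}
Let $r$ be admissible, let $H$ be a spanning subgraph of $L(c;v,w)$ and let $\psi$ be a proper $r$-colouring of $H$. Let $\theta$ be an $r$-colouring of $\{c,v,w\}$ such that
\[
\theta(a)=\theta(c)\ \Longrightarrow\ \psi(a)=\psi(c)\qquad\text{for each }a\in\{v,w\}.
\]
Then $\theta$ extends to a proper $r$-colouring of $H$.
\end{lemma}
\begin{proof}
By permuting the colours of $\theta$ and of $\psi$, we may assume that $\theta(c)=\psi(c)=r$. Let $\rho$ be a proper $r$-colouring of $H-\{v,w\}$ with $\rho(c)=r$. Shifting the colours $1,\ldots,r-1$ cyclically, while fixing $r$, gives $r-1$ proper colourings of $H-\{v,w\}$, which we call the \textit{shifts} of $\rho$. We say that $vx$ \textit{excludes} a shift if $vx\in E(H)$ and the shift gives $x$ the colour $\theta(v)$, and similarly for $wy$. A shift that is not excluded gives the desired extension.

First let $\rho$ be the restriction of $\psi$, and suppose that $vx\in E(H)$. If $\psi(x)=r$, then $\psi(v)\neq r$ and hence $\theta(v)\neq r$, so $vx$ excludes no shift. If $\psi(x)\neq r$, then $vx$ excludes at most one shift, and none if $\theta(v)=r$. The same applies to $wy$. We are therefore done unless $r=3$ and $\theta(v),\theta(w)\neq 3$.

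In this remaining case $q=4$. It suffices to find a proper $3$-colouring $\rho$ of $H-\{v,w\}$ in which $c$ and at least one of $x,y$ have colour $3$. Indeed, one outer edge then excludes no shift of $\rho$, and the other excludes at most one of the two shifts. Let $p$ and $p'$ be the inner vertices of $S(c;x,y)$. They are the only possible neighbours of $c$ in $H$. As $H$ is $3$-colourable, two of the vertices $x,y,p,p'$ are nonadjacent in $H$. Up to symmetry there are three cases, and Table~\ref{tab:cases} gives $\rho$ in each of them.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
\hline
Nonadjacent pair & $\rho(c)$ & $\rho(x)$ & $\rho(y)$ & $\rho(p)$ & $\rho(p')$\\
\hline
$x,y$ & 3 & 3 & 3 & 1 & 2\\
$p,p'$ & 3 & 3 & 2 & 1 & 1\\
$x,p$ & 3 & 1 & 3 & 1 & 2\\
\hline
\end{tabular}
\caption{The colouring $\rho$ when $r=3$ and $q=4$.}
\label{tab:cases}
\end{table}

The point of the following lemma is that its hypothesis does not compare the colours of $c$ and $c'$ with each other.

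\begin{lemma}
\label{lem:selector}
Let $r$ be admissible, let $H$ be a spanning subgraph of $T(v;c,c')$ and let $\psi$ be a proper $r$-colouring of $H$. Let $\theta$ be an $r$-colouring of $\{v,c,c'\}$ such that
\[
\theta(a)=\theta(v)\ \Longleftrightarrow\ \psi(a)=\psi(v)\qquad\text{for each }a\in\{c,c'\}.
\]
Then $\theta$ extends to a proper $r$-colouring of $H$.
\end{lemma}
\begin{proof}
There are permutations $\pi$ and $\pi'$ of the colours such that $\pi\circ\psi$ agrees with $\theta$ on $\{v,c\}$ and $\pi'\circ\psi$ agrees with $\theta$ on $\{v,c'\}$. Use $\pi\circ\psi$ on $S(v;c,x)$ and $\pi'\circ\psi$ on $S(v;c',x')$. Each of $x,x'$ now has the colour of $v$ exactly when it does under $\psi$. Hence Lemma~\ref{lem:link} extends the colouring to the part of $H$ in $L(v;x,x')$.
\end{proof}

We can now prove the main theorem. Its case $d=2$ and $j=k-1$ answers Question~\ref{ques:Toft}. By Lemma~\ref{lem:degree}, the degree in the statement cannot be lowered.

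\begin{theorem}
\label{th:main}
For all integers $k\geq 5$ and $d\geq 2$, there is a $k$-critical graph $G$ on at most $2dk^3$ vertices with a vertex $z$ of degree $d+k-2$ and a set of $d$ edges incident with $z$ that is $j$-scattered for every $j$ with $\min\{5,k-1\}\leq j\leq k-1$.
\end{theorem}
\begin{proof}
The plan is to attach $d$ identical arms to a clique, where the $i$th arm begins with an edge $e_i$ at $z$. Given a $j$-critical subgraph $H$, we assign a set of integers $I_i$ to each arm. We show that these sets are nested, and that those with $e_i\in E(H)$ form an antichain.

Let $C$ be a clique on $q$ vertices. Choose a walk $c_0,c_1,\ldots,c_m$ in $C$ that traverses every edge of $C$, with $m\leq q^2/2$. For example, take an Euler tour, after doubling a perfect matching if $q$ is even. Note that $c_{t-1}\neq c_t$ for $1\leq t\leq m$. We extend $C$ to a graph $G^*$ in three steps.
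\begin{itemize}
\item Add an odd cycle $D$ of length $d$ or $d+1$, and let $w^1,\ldots,w^d$ be distinct vertices of $D$. If $D$ has a further vertex, join it to $c_m$. Add a clique $K$ on $q-3$ vertices that is complete to $V(D)\cup\{c_m\}$.
\item For each $1\leq i\leq d$, add vertices $u^i,v_0^i,v_1^i,\ldots,v_m^i$ and put $v_{m+1}^i:=w^i$. Then add the gadgets
\begin{align*}
S^i&:=S(c_0;u^i,v_0^i),\\
L_t^i&:=L(c_t;v_t^i,v_{t+1}^i)\quad\text{for }0\leq t\leq m,\\
T_t^i&:=T(v_t^i;c_{t-1},c_t)\quad\text{for }1\leq t\leq m.
\end{align*}
The \textit{arm} $A_i$ consists of $u^i,v_0^i,\ldots,v_m^i$ and the inner vertices of these gadgets.
\item Add a vertex $z$ adjacent to all vertices of $C\setminus\{c_0\}$, and add the edges $e_i:=zu^i$ for $1\leq i\leq d$.
\end{itemize}
A link has $q$ inner vertices and a selector has $3q-2$, so $|A_i|=m(4q-1)+2q\leq 2q^3$. Thus $G^*$ has at most $2dq^3+2q+d-1\leq 2dk^3$ vertices.

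\claim{1}{The graph $G^*$ is not $q$-colourable, but $G^*-e_i$ is $q$-colourable for each $1\leq i\leq d$.}

Suppose that $\varphi$ is a proper $q$-colouring of $G^*$. All colours appear on $C$, so $\varphi(z)=\varphi(c_0)$. Fix $i$. Since $\varphi(u^i)\neq\varphi(c_0)$, Lemma~\ref{lem:qColours} applied to $S^i$ gives $\varphi(v_0^i)=\varphi(c_0)$. If $\varphi(v_t^i)=\varphi(c_t)$, then $L_t^i$ gives $\varphi(v_{t+1}^i)\neq\varphi(c_t)$, and for $t<m$ the selector $T_{t+1}^i$ then gives $\varphi(v_{t+1}^i)=\varphi(c_{t+1})$. By induction, $\varphi(w^i)\neq\varphi(c_m)$. This holds for every $i$, so $D$ avoids the $q-2$ colours of the clique $K\cup\{c_m\}$. This is impossible, because $D$ is an odd cycle.

To colour $G^*-e_i$, give the vertices of $C$ distinct colours and give $z$ the colour of $c_0$. Give $w^i$ the colour of $c_m$, use two other colours on the path $D-w^i$, and use the remaining $q-3$ colours on $K$. For $h\neq i$, give $u^h$ the colour of $c_1$ and give $v_t^h$ the colour of $c_t$ for $0\leq t\leq m$. Finally, give $u^i$ the colour of $c_0$, give $v_0^i$ the colour of $c_1$, and give $v_t^i$ the colour of $c_{t-1}$ for $1\leq t\leq m$. The terminals of every gadget satisfy the corresponding condition of Lemma~\ref{lem:qColours}, so this colouring extends. Claim~1 follows.

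\bigskip

Let $G$ be a minimal subgraph of $G^*$ that is not $q$-colourable. Then $G$ is $k$-critical, and it contains $e_1,\ldots,e_d$ by Claim~1.

Let $\min\{5,k-1\}\leq j\leq k-1$ and let $H$ be a $j$-critical subgraph of $G$. Put $r:=j-1$. Then $r$ is admissible and $3\leq r<q$. Let $H_0$ be the graph with vertex set $V(G^*)$ and edge set $E(H)\setminus\{e_1,\ldots,e_d\}$, and let $\Phi$ be the set of proper $r$-colourings of $H_0$. From now on, Lemmas~\ref{lem:link} and~\ref{lem:selector} are applied to the part of $H_0$ that lies in a given gadget.

Since $r<q$, every $\varphi\in\Phi$ gives the same colour to two vertices of $C$. These two vertices are consecutive somewhere on the walk, so we can define
\[
\tau(\varphi):=\min\{t~|~1\leq t\leq m\text{ and }\varphi(c_{t-1})=\varphi(c_t)\}.
\]
This number depends only on the colours of $C$. For $1\leq i\leq d$, define
\[
I_i:=\{\tau(\varphi)~|~\varphi\in\Phi\text{ and }\varphi(u^i)\neq\varphi(c_0)\}.
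\]
The main step is the following recolouring of a single arm.

\claim{2}{Let $\psi,\varphi\in\Phi$ be such that $\psi(u^i)\neq\psi(c_0)$ and $\tau(\psi)\leq\tau(\varphi)$. Then there is a colouring $\theta\in\Phi$ that agrees with $\varphi$ outside $A_i$ and satisfies $\theta(u^i)\neq\theta(c_0)$.}

We omit the superscript $i$. Call an index $t\in\{0,\ldots,m\}$ a \textit{stop} if
\[
\psi(v_t)\neq\psi(c_t)\quad\text{or}\quad\psi(v_{t+1})=\psi(c_t).
\]
Let $t=\tau(\psi)$. If $t-1$ is not a stop, then $\psi(v_t)\neq\psi(c_{t-1})=\psi(c_t)$, so $t$ is a stop. Hence the least stop $s$ exists and satisfies $s\leq\tau(\psi)$. By the choice of $s$,
\begin{equation}
\label{eq:psi}
\psi(v_t)\neq\psi(c_{t-1})\qquad\text{for }1\leq t\leq s.
\end{equation}

Let $\theta$ agree with $\varphi$ outside $A_i$ and on the vertices $v_t$ with $t>s$. For $0\leq t\leq s$, put $\theta(v_t):=\varphi(c_t)$ if $\psi(v_t)=\psi(c_t)$. Otherwise, let $\theta(v_t)$ be a colour different from $\varphi(c_t)$ and, if $t\geq 1$, also from $\varphi(c_{t-1})$. Such a colour exists because $r\geq 3$. By definition,
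\begin{equation}
\label{eq:same}
\theta(v_t)=\theta(c_t)\ \Longleftrightarrow\ \psi(v_t)=\psi(c_t)\qquad\text{for }0\leq t\leq s.
\end{equation}
We also have
\begin{equation}
\label{eq:theta}
\theta(v_t)\neq\theta(c_{t-1})\qquad\text{for }1\leq t\leq s.
\end{equation}
This is immediate if $\psi(v_t)\neq\psi(c_t)$. If $\psi(v_t)=\psi(c_t)$, then \eqref{eq:psi} gives $\psi(c_t)\neq\psi(c_{t-1})$, so $t\neq\tau(\psi)$. Hence $t<\tau(\psi)\leq\tau(\varphi)$, and therefore $\theta(v_t)=\varphi(c_t)\neq\varphi(c_{t-1})$, as stated in \eqref{eq:theta}.

It remains to colour $u$ and the inner vertices of the gadgets of the arm. Each of these vertices lies in only one of the gadgets $S$, $L_t$ and $T_t$, so we can treat these gadgets separately.
\begin{itemize}
\item By \eqref{eq:same}, there is a permutation $\pi$ of the colours such that $\pi\circ\psi$ agrees with $\theta$ on $\{c_0,v_0\}$. We use $\pi\circ\psi$ on $S$. This gives $\theta(u)\neq\theta(c_0)$.
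\item For $1\leq t\leq s$, we extend $\theta$ to $T_t$ by Lemma~\ref{lem:selector} applied with $\psi$. Its hypothesis holds by \eqref{eq:psi}, \eqref{eq:same} and \eqref{eq:theta}.
\item For $0\leq t<s$, we extend $\theta$ to $L_t$ by Lemma~\ref{lem:link} applied with $\psi$. Its hypothesis holds for $v_t$ by \eqref{eq:same} and for $v_{t+1}$ by \eqref{eq:theta}.
\item Consider $L_s$. If $\psi(v_{s+1})=\psi(c_s)$, then by \eqref{eq:same} we can again apply Lemma~\ref{lem:link} with $\psi$. Otherwise $\psi(v_s)\neq\psi(c_s)$, because $s$ is a stop, and so $\theta(v_s)\neq\theta(c_s)$. Since $\theta$ agrees with $\varphi$ on $c_s$ and $v_{s+1}$, we can then apply Lemma~\ref{lem:link} with $\varphi$ in place of $\psi$.
\item For $t>s$, the colourings $\theta$ and $\varphi$ agree on the terminals of $L_t$ and $T_t$. We use $\varphi$ on these gadgets.
\end{itemize}
Every edge of $H_0$ with an end in $A_i$ lies in one of these gadgets. Thus $\theta\in\Phi$, and Claim~2 follows.

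\claim{3}{Any two of the sets $I_1,\ldots,I_d$ are comparable under inclusion.}

Let $X:=\{\tau(\varphi)~|~\varphi\in\Phi\}$. Suppose that $t\in I_i$ and that $\varphi\in\Phi$ satisfies $\tau(\varphi)\geq t$. The colouring $\theta$ given by Claim~2 agrees with $\varphi$ on $C$, so $\tau(\varphi)=\tau(\theta)\in I_i$. Hence each $I_i$ is a (possibly empty) final segment of $X$ in the natural order. Claim~3 follows.

\bigskip

We now use the criticality of $H$. For each $i$ with $e_i\in E(H)$, take a proper $r$-colouring of $H-e_i$ and extend it arbitrarily to $V(G^*)$. Call the result $\psi_i$, and note that $\psi_i\in\Phi$.

\claim{4}{If $e_i\in E(H)$, then $\psi_i(z)=\psi_i(u^i)=\psi_i(c_0)$.}

The first equality holds because $H$ is not $r$-colourable. Suppose that $\psi_i(u^i)\neq\psi_i(c_0)$. Choose a third colour and exchange it with $\psi_i(u^i)$ on the vertices of $S^i$. This changes neither the colour of $c_0$ nor whether $v_0^i$ has that colour. By Lemma~\ref{lem:link}, we can therefore recolour the inner vertices of $L_0^i$ so that the colouring is again proper on $H-e_i$. The colour of $u^i$ has changed and that of $z$ has not, so the colouring is proper on $H$. This contradiction establishes Claim~4.

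\claim{5}{If $h\neq i$ and $e_h,e_i\in E(H)$, then $I_h\not\subseteq I_i$. That is, the sets $I_i$ with $e_i\in E(H)$ are distinct and form an antichain.}

Since $e_h$ is an edge of $H-e_i$, Claim~4 gives $\psi_i(u^h)\neq\psi_i(z)=\psi_i(c_0)$. Hence $\tau(\psi_i)\in I_h$. Suppose that also $\tau(\psi_i)\in I_i$. Then Claim~2, with $\varphi=\psi_i$, gives a colouring $\theta\in\Phi$ that agrees with $\psi_i$ outside $A_i$ and satisfies $\theta(u^i)\neq\theta(c_0)=\theta(z)$. Among $e_1,\ldots,e_d$, only $e_i$ has an end in $A_i$. So $\theta$ is proper on $H$, which is impossible. Thus $\tau(\psi_i)\in I_h\setminus I_i$, and Claim~5 follows.

\bigskip

By Claims~3 and~5, the graph $H$ contains at most one of $e_1,\ldots,e_d$. These edges therefore form a $j$-scattered set in $G$. Finally, the degree of $z$ in $G$ is at most $d+k-2$ by construction, and at least $d+k-2$ by Lemma~\ref{lem:degree}.
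\end{proof}

\section{Scattered edges in critical graphs of large girth}
\label{sec:girth}

The construction above uses many cliques, but for $k\geq 6$ they can all be avoided. The \textit{girth} of a graph is the length of its shortest cycle. We need the following theorem of Erd\H{o}s.

\begin{theorem}[\cite{E59}]
\label{th:Erdos}
For all integers $k,g\geq 3$, there is a graph with chromatic number at least $k$ and girth at least $g$.
\end{theorem}

We combine it with the construction of Haj\'os~\cite{H61}.

\begin{theorem}
\label{th:girth}
For all integers $k\geq 6$, $d\geq 2$ and $g\geq 3$, there is a $k$-critical graph of girth at least $g$ with a vertex $z$ of degree $d+k-2$ and a set of $d$ edges incident with $z$ that is $j$-scattered for every $j$ with $5\leq j\leq k-1$.
\end{theorem}
\begin{proof}
We modify the graph $G^*$ from the proof of Theorem~\ref{th:main}. Again let $q:=k-1$. By Theorem~\ref{th:Erdos}, there is a $k$-critical graph $J$ of girth at least $g$. Fix an edge $ab$ of $J$. To \textit{stretch} an edge $xy$, delete it, add a new copy of $J-ab$, identify $a$ with $x$, and join $b$ to $y$. The graph $J-ab$ is $q$-colourable, and all of its proper $q$-colourings give $a$ and $b$ the same colour. Hence a $q$-colouring of $\{x,y\}$ extends to the stretched edge if and only if $x$ and $y$ have different colours.

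Let $G^{**}$ be obtained from $G^*$ by stretching all edges except $e_1,\ldots,e_d$ and the outer edges of all links, including the links inside selectors. When an edge at $z$ is stretched, we let $z$ play the role of $y$, so that its degree does not change. The vertices created by stretching an edge of a gadget are regarded as inner vertices of that gadget, and they belong to the corresponding arm.

\claim{1}{The graph $G^{**}$ has girth at least $g$.}

Each unstretched edge of $G^*$ has an end that meets no other unstretched edge. For $e_i$ this is $u^i$, and for an outer edge of a link it is the end that is an inner vertex of the link. So the unstretched edges form a forest. Consequently, every cycle of $G^{**}$ either lies in a copy of $J-ab$ or passes through a stretched edge $xy$ from $x$ to $y$. The distance between $a$ and $b$ in $J-ab$ is at least $g-1$, so in both cases the cycle has length at least $g$. Claim~1 follows.

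\bigskip

Stretching does not change which $q$-colourings of the original vertices extend. Thus $G^{**}$ is not $q$-colourable, while each $G^{**}-e_i$ is. Let $G$ be a minimal subgraph of $G^{**}$ that is not $q$-colourable. Then $G$ is $k$-critical, has girth at least $g$ and contains $e_1,\ldots,e_d$.

\claim{2}{For $5\leq j\leq k-1$, the set $\{e_1,\ldots,e_d\}$ is $j$-scattered in $G$.}

Here $r:=j-1\geq 4$. For such $r$, the proof of Lemma~\ref{lem:link} uses only that $vx$ and $wy$ are the only edges of the link at $v$ and $w$. This is still true after stretching. The proof of Lemma~\ref{lem:selector} only permutes the colours on the two switches and applies Lemma~\ref{lem:link}, so it also remains valid. Claims~2--5 in the proof of Theorem~\ref{th:main} use the gadgets only through these two lemmas and through permutations of the colours on $S^i$. They do not use the edges of $C$, since $\tau$ is defined as soon as $r<|C|$ and every two vertices of $C$ are consecutive somewhere in $c_0,\ldots,c_m$. Those claims therefore hold for $G^{**}$ with the same proofs, and Claim~2 follows.

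\bigskip

As before, the degree of $z$ in $G$ equals $d+k-2$ by the construction and Lemma~\ref{lem:degree}.
\end{proof}

\section{Odd cycles}
\label{sec:odd}

For completeness, we show that two adjacent edges are never $3$-scattered. For $k=4$, this is the known positive case of Question~\ref{ques:Toft}.

\begin{theorem}
\label{th:odd}
Let $k\geq 4$ and let $zu$ and $zu'$ be distinct edges of a $k$-critical graph $G$. Then some odd cycle of $G$ contains both edges.
\end{theorem}
\begin{proof}
It suffices to find a path of odd length from $u$ to $u'$ in the connected graph $G-z$. Let $P$ be any path from $u$ to $u'$ in $G-z$, and let $B$ be the union of the blocks of $G-z$ that contain an edge of $P$.

Suppose first that one of these blocks contains an odd cycle. This block is $2$-connected and meets $P$ in a subpath with distinct ends. By Menger's theorem, it contains two disjoint (possibly trivial) paths from these ends to the odd cycle. Hence it contains paths of both parities between the two ends. Replacing the subpath by one of them gives the required path.

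Suppose now that $B$ is bipartite. Each component of $G-z-E(B)$ contains exactly one vertex $b$ of $B$. Let $G_b$ be the subgraph of $G$ induced by this component and $z$. Then $G$ is the union of $B$ and the graphs $G_b$, and each $G_b$ is $(k-1)$-colourable because it is a proper subgraph of $G$. Let $X$ be the set of vertices $b$ of $B$ that have the colour of $z$ in every proper $(k-1)$-colouring of $G_b$. We have $u\notin X$, since $zu\in E(G_u)$. A proper $(k-1)$-colouring of $G-zu$ therefore gives all of $X$ the colour of $z$, so $X$ is independent.

Give colour $1$ to $X\cup\{z\}$ and colour $B-X$ properly with colours $2$ and $3$. By the definition of $X$, this colouring extends to each $G_b$, using a suitable colouring of $G_b$ with its colours permuted. We obtain a proper $(k-1)$-colouring of $G$, which is a contradiction.
\end{proof}

\end{document}
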